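# A short proof of the fixed-vector asymptotics for word measures on $\mathrm{GL}_N(q)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ernst-West, Puder and Seidel proved that, for a non-power word $w$, a $w$-random element of $\mathrm{GL}_N(q)$ fixes $2+C/q^N+O(q^{-2N})$ vectors on average. Here $C$ counts the rank-two ideals of the free group algebra that contain $w-1$ as a non-primitive element. Their proof uses several theorems on one-relator groups. We give a short proof that uses only linear algebra and three textbook facts about free groups. We also reprove their rationality and limit theorems for all stable class functions.

## 1. Introduction

Let $K$ be a field with $q$ elements, $F$ a free group with finite basis $B$, and $A=K[F]$. Modules and ideals are right modules and right ideals. We write $K[S]$ for the linear span of a set $S$.

Independent uniform matrices $g_b\in \mathrm{GL}_N(K)$, $b\in B$, make the row space $V=K^N$ a random $A$-module. Let $\mathbb E_w[\mathrm{fix}]$ be the expected number of $v\in V$ with $vw=v$. Put $t=q^N$. In all asymptotic statements $N\to\infty$ and everything else is fixed.

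Every ideal of $A$ is a free module [Co, Le]; this is reproved below. An element of an ideal is *primitive* if it belongs to some basis of that ideal. Let $\mathrm{Crit}^2_q(w)$ be the set of rank-two ideals that contain $w-1$ as a non-primitive element.

**Theorem 1** ([EPS, Theorems 1.1, 1.2, 1.4]). *Let $1\ne w=u^d$, where $d\ge1$ and $u$ is not a proper power.*

*(a) For $N\ge |w|$, the expectation $\mathbb E_w[\mathrm{fix}]$ is given by a rational function of $t$ with rational coefficients.*

*(b) Its limit is the number of monic divisors of $x^d-1$ in $K[x]$.*

*(c) If $d=1$, then $\mathrm{Crit}^2_q(w)$ is finite and*
$$\mathbb E_w[\mathrm{fix}]=2+\frac{|\mathrm{Crit}^2_q(w)|}{q^N}+O\!\left(q^{-2N}\right).$$

Part (c) is the main result. Parts (a) and (b) extend to the following functions, which, together with the constants, span the stable class functions of [EPS].

**Theorem 2** ([EPS, Theorems 1.11, 1.12]). *Let $w=u^d$ be as above and let $\mathcal B\in\mathrm{GL}_m(K)$. For $N\ge m|w|$, the expected number of tuples $(v_1,\dots,v_m)\in V^m$ with $v_iw=\sum_j\mathcal B_{ij}v_j$ for all $i$ is given by a rational function of $t$. Its limit is the number of submodules of the $K[x^{\pm1}]$-module*
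$$W=\Big\langle e_1,\dots,e_m \ \Big|\ e_ix^d=\sum_j\mathcal B_{ij}e_j\Big\rangle .$$
*In particular, the limit does not depend on $u$.*

For $w=1$ the number of tuples is $t^{\dim\ker(\mathcal B-1)}$, so rationality is trivial.

### Previous proofs

The case $\mathcal B=I_m$ of Theorem 2 is due to Ernst-West [EW]. Its limit statement was found independently by Eberhard and Jezernik [EJ, §8].

To my knowledge, the only previous proof of Theorem 1(c) is that of [EPS, §§2–6]. Its deepest step shows that $A/(w-1)A$ has only the obvious cyclic generators. That step passes to the one-relator group $F/\langle\!\langle w\rangle\!\rangle$ and uses four results:

- the Karrass–Magnus–Solitar torsion theorem;
- the Brodskii–Howie local indicability theorem;
- the Burns–Hale orderability theorem;
- Weinbaum's subword theorem.

Later related work gives a duality and primitivity algorithms for ideals of $A$ [SEP]. Shomroni [Sh] uses stackings to prove quantitative gap inequalities related to Lemma 9 below.

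### What is new

Theorems 1 and 2 are not new. The contribution is the replacement of the following steps in their proofs.

| Step | In [EPS] | Here |
|---|---|---|
| Cyclic generators of $A/(w-1)A$ | The four theorems above | A grading and a linear recurrence (Proposition 7) |
| Rank-one ideals containing $w-1$ | Analysis of coincidences along the word (§4.1) | A degree comparison (Lemma 5) |
| Ranks and bases of ideals | Cohn–Lewin theorem, Lewin's Schreier bases, comparison of explorations, and a support lemma (§3, §5) | One induction (Lemma 3) |
| Limit in Theorem 2 | Analysis of coincidences along $m$ paths (§4.2) | A dimension count (Lemma 9) |

As a by-product, Corollary 4(ii) answers the question in [EPS, §7] about extending a primitive element to a basis supported on a given tree. They proved this for $w-1$ in ideals of rank two.

I keep three ideas from [EPS]: exposing a tree one vertex at a time, the counting formula, and the final Euler characteristic count of lines. Everything needed from them is proved here. Grading the subgroup generated by a support is an idea of Higman [Hi]. The recurrence argument is modelled on the interpretation of the degree of a noncommutative Alexander polynomial as a dimension [Cc].

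### Facts assumed

We use the following standard facts about free groups; see [LS] and [CR].

- **(F1)** Subgroups of free groups are free.
- **(F2)** If $u\ne1$ is not a proper power and $zu^iz^{-1}\in\langle u\rangle$ for some $i\ne0$, then $z\in\langle u\rangle$.
- **(F3)** $F$ has a total order invariant under left and right multiplication.

Comparing least and greatest terms under (F3) shows that $A$ has no zero divisors, and that its units are the elements $\lambda z$ with $\lambda\in K^*$ and $z\in F$. The rank of a free module $L$ is well defined, since it equals $\dim_K(L\otimes_AK)$, where $F$ acts trivially on $K$.

## 2. Bases from trees

Let $U$ be a $K$-subspace of an $A$-module $L$. For a letter $b\in B^{\pm1}$ put
$$U_b=\{y\in U: yb\in U\},$$
so that $U_{b^{-1}}=U_bb$. If $U$ is finite-dimensional, put
$$\chi(U)=\dim U-\sum_{b\in B}\dim U_b .$$

Let $\Lambda(U)$ be the $A$-module generated by a copy $\{[y]:y\in U\}$ of the vector space $U$, subject to the relations
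$$[y]\,b=[yb]\qquad(b\in B^{\pm1},\ y\in U_b).$$
The relations for $(y,b)$ and $(yb,b^{-1})$ are equivalent. We say that $U$ *presents* $L$ if $[y]\mapsto y$ is an isomorphism $\Lambda(U)\to L$. Every module presents itself.

The standard $K$-basis of $A^m$ is the vertex set of $m$ copies of the Cayley tree, in which $z$ is adjacent to $zb$ for $b\in B^{\pm1}$.

**Lemma 3.** *Let $U$ be any subspace of $A^m$, and let $T$ be a finite subtree of this forest. There is a set $S\subseteq U$ such that $[S]$ is a basis of $\Lambda(U)$, and $[S\cap K[T]]$ is a basis of $\Lambda(U\cap K[T])$ with $\chi(U\cap K[T])$ elements.*

*Proof.* List the vertices as $z_1,z_2,\dots$, with those of $T$ first, so that each has at most one earlier neighbour. Let $U^j=U\cap K[\{z_1,\dots,z_j\}]$. Starting from $U^0=0$, we build a basis of $\Lambda(U^j)$ with $\chi(U^j)$ elements.

Suppose $U^j\neq U^{j-1}$. Then $U^j=U^{j-1}\oplus Ks$ for any $s\in U^j$ involving $z_j$. So there is one new generator, and there are two cases.

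*There is no new relation.* Then $\Lambda$ gains a free summand with basis $[s]$, and $\chi$ increases by one. Put $s$ into $S$.

*There is a new relation $[y]b=[yb]$.* One of $y$ and $yb$ involves $z_j$, and by symmetry we may assume that $y$ does. Then $z_jb$ is the earlier neighbour of $z_j$, which determines $b$. Also $yb\in U^{j-1}$, since otherwise $z_jb^{-1}$ would be a second earlier neighbour. Take $s=y$.

Any other new relation, oriented in the same way, has the same letter $b$. It therefore differs from a scalar multiple of this one by an old relation. So we have added one generator $[s]$ and one relation $[s]=[sb]b^{-1}$, which eliminates it. Both $\Lambda$ and $\chi$ are unchanged.

Stage $j=|T|$ gives the claim about $T$. Every generator and relation of $\Lambda(U)$ appears at a finite stage, so $[S]$ is a basis of $\Lambda(U)$. ∎

**Corollary 4.** *Let $I$ be an ideal and $T\subseteq F$ a finite subtree. Put $U=I\cap K[T]$ and $I_T=UA$.*

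*(i) $I$ is free, and has a basis that contains a basis of $I_T$. Moreover, $U$ presents $I_T$, and $\operatorname{rk}I_T=\chi(U)$.*

*(ii) If $I=I_T$ and $f\in U$ is primitive in $I$, then $f$ belongs to a basis of $I$ contained in $U$.*

*Proof.* (i) Apply Lemma 3 to the subspace $I$. Since $\Lambda(I)=I$, the set $S$ is a basis of $I$. The map $\Lambda(U)\to I$ sends a basis to a part of $S$. It is therefore injective, and its image is $I_T$.

(ii) The module $L=I/fA$ is free of finite rank. Let $\bar U$ be the image of $U$ in $L$. The surjection $I=\Lambda(U)\to\Lambda(\bar U)$ kills $f$, so it induces a surjection $L\to\Lambda(\bar U)$. Its composite with $\Lambda(\bar U)\to L$ is the identity, so $\bar U$ presents $L$. By Lemma 3, $L$ has a basis inside $\bar U$. Lift this basis to $U$ and add $f$. ∎

## 3. Two grading arguments

The statements in this section do not depend on a basis of $F$. The two main ones rest on the following observation.

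Let $H\le F$ be finitely generated and non-cyclic, with $w\in H$. By (F1), the abelianization of $H$ is free abelian of rank at least two. So there is a homomorphism
$$\varphi:H\to\mathbb Z\quad\text{with}\quad\varphi\neq0,\quad\varphi(w)=0. \tag{1}$$
It grades $K[H]$, and $w-1$ is homogeneous of degree zero.

**Lemma 5.** *Let $w=u^d$ be as in Theorem 1. Then $p\mapsto p(u)A$ is a bijection from the monic divisors of $x^d-1$ to the rank-one ideals containing $w-1$.*

*Proof.* Let $hA$ be such an ideal, and write $w-1=hh'$. Multiplying $h$ on the right by a group element, we may assume $1\in\operatorname{supp}h$. Put $H=\langle w,\operatorname{supp}h\rangle$. Left multiplication by $h$ preserves each $K[Hz]$, so we may discard the terms of $h'$ outside $H$.

If $H$ is not cyclic, grade $K[H]$ by (1). Then $h$ is inhomogeneous. Comparing top and bottom degrees shows that $hh'=w-1$ is inhomogeneous, which is false.

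So $H$ is cyclic, and $H\le\langle u\rangle$ by (F2). Thus $h$ divides $u^d-1$ in $K[\langle u\rangle]$. Up to a unit, it equals $p(u)$ for a monic divisor $p$ of $x^d-1$.

Conversely, each $p(u)A$ has rank one and contains $w-1$. It determines $p$, because $p(u)A\cap K[\langle u\rangle]=p(u)K[\langle u\rangle]$. ∎

The next lemma is a weak form of the classical Malcev–Neumann embedding of $A$ in a division ring [Ma, Ne]. We include a proof.

**Lemma 6.** *There is a nonzero $A$-module $D$ on which every nonzero element of $A$ acts bijectively.*

*Proof.* Order $F$ by (F3), and let $D$ consist of the formal sums $\sum_z\lambda_zz$ with well-ordered support. Let $0\ne k\in A$. After multiplying by a unit, we may assume that its least term is $1$. Then $\xi$ and $\xi k$ have the same least term for $0\ne\xi\in D$, so $k$ acts injectively.

Surjectivity is long division. Given $\eta\in D$, call $\xi\in D$ a partial quotient if every element of $\operatorname{supp}(\eta-\xi k)$ exceeds every element of $\operatorname{supp}\xi$. For example, $0$ is one. The coefficient of $z$ in $\xi k$ depends only on the coefficients of $\xi$ at elements $\le z$. So Zorn's lemma gives a partial quotient $\xi$ that is not a proper initial segment of another. If $\eta-\xi k\neq0$, adding its least term to $\xi$ gives a longer partial quotient. Hence $\eta=\xi k$. ∎

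Now let $w\neq1$ be a non-power, and put
$$M=A/(w-1)A=K[\langle w\rangle\backslash F].$$
Call an element of $M$ a *monomial* if its support is a single coset. A monomial is fixed by a conjugate of $w$, so it has nonzero annihilator. The key step is the converse.

**Proposition 7.** *If $f\in M$ has at least two cosets in its support, then $fg\ne0$ for every nonzero $g\in A$.*

*Proof.* **Step 1: make $f$ inhomogeneous.** Let $o$ be the coset $\langle w\rangle$. After translating $f$, write its support as $\{oz_1,\dots,oz_r\}$ with $z_1=1$. The group $H=\langle w,z_1,\dots,z_r\rangle$ is larger than $\langle w\rangle$, so it is non-cyclic by (F2).

The spaces $fK[Hz]$, for distinct cosets $Hz$, have disjoint supports. It therefore suffices to treat $g\in K[H]$, and we may assume $F=H$. Now (1) grades both $A$ and $M$, and $f$ is inhomogeneous.

Suppose, for a contradiction, that $J=\{g\in A:fg=0\}$ is nonzero.

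**Step 2: $f$ generates $M$, and $J$ is principal.** Lift $f$ to $\tilde f\in A$ and put $I=\tilde fA+(w-1)A$. The surjection
$$A^2\to I,\qquad (g,h)\mapsto\tilde fg+(w-1)h,$$
splits because $I$ is free. The first coordinate identifies its kernel with $J$. So $A^2\cong I\oplus J$, and the nonzero free modules $I$ and $J$ both have rank one.

Since $f\ne0$, Lemma 5 gives $I=A$. Writing $J=kA$, we obtain $M=fA\cong A/kA$.

**Step 3: $k$ is homogeneous.** Let $F$ act on the space $D^{\mathbb Z}$ of all two-sided sequences by
$$(az)_i=a_{i-\varphi(z)}\,z .$$
Since $\varphi(w)=0$, the element $w-1$ acts coordinatewise, hence injectively. Therefore $\operatorname{Hom}_A(M,D^{\mathbb Z})=0$. As $M\cong A/kA$, the equation $ak=0$ has no nonzero solution in $D^{\mathbb Z}$.

Write $k=k_\alpha+\dots+k_\beta$ in homogeneous components, with $k_\alpha,k_\beta\ne0$. The equation $ak=0$ is the linear recurrence
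$$a_{i-\alpha}k_\alpha+\dots+a_{i-\beta}k_\beta=0\qquad(i\in\mathbb Z).$$
Its extreme coefficients act bijectively on $D$. If $\alpha<\beta$, any $\beta-\alpha$ consecutive values extend in both directions to a solution, so nonzero solutions exist. Hence $\alpha=\beta$.

**Step 4: the contradiction.** Let $f'$ be a nonzero homogeneous component of $f$. Since $fk=0$ and $k$ is homogeneous, $f'k=0$. So there is an endomorphism $\theta$ of $M$ with $\theta(f)=f'$.

The element $\theta(o)$ is fixed by $w$. Each coset in its finite support is therefore fixed by a nontrivial power of $w$. By (F2), the only such coset is $o$. Thus $\theta$ is multiplication by a scalar. But then $f'$ is a nonzero multiple of the inhomogeneous element $f$, a contradiction. ∎

## 4. Proof of Theorem 1

### The counting formula

The number of injective linear maps $K^j\to V$ is
$$(t)_j=\prod_{i=0}^{j-1}(t-q^i)=t^j\Big(1-\frac{q^j-1}{q-1}\,t^{-1}+O(t^{-2})\Big). \tag{2}$$

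Let $Y$ be a finite-dimensional subspace that presents a module $L$. Call a subspace $U\le Y$ *closed* if $U_b=U\cap Y_b$ for all $b\in B^{\pm1}$. The intersection of $Y$ with any submodule is closed.

**Lemma 8.** *Let $U$ be closed and $N\ge\dim Y/U$. The expected number of homomorphisms $\psi:L\to V$ with $Y\cap\ker\psi=U$ is*
$$R_U=\frac{(t)_{\dim Y/U}}{\prod_{b\in B}(t)_{\dim Y_b/U_b}}=t^{\chi(Y)-\chi(U)}\big(1+O(t^{-1})\big).$$

*Proof.* There are $(t)_{\dim Y/U}$ linear maps $\psi:Y\to V$ with kernel $U$. Such a map extends to $L$, uniquely, exactly when $\psi(y)g_b=\psi(yb)$ for all $b\in B$ and $y\in Y_b$.

Since $U$ is closed, the maps $y\mapsto\psi(y)$ and $y\mapsto\psi(yb)$ on $Y_b$ both have kernel $U_b$. So the condition on $g_b$ is that it agree with a given injective map on a subspace of dimension $\dim Y_b/U_b$. This has probability $1/(t)_{\dim Y_b/U_b}$, independently for each $b\in B$. ∎

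### Parts (a) and (b)

Conjugating $w$ changes neither the expectation nor $|\mathrm{Crit}^2_q(w)|$. So assume that $u$ and $w$ are cyclically reduced. Let $T$ be the path from $1$ to $w$ in the Cayley tree, and put $Y=K[T]$. By Corollary 4(i), $Y$ presents $A$ and $\chi(Y)=1$.

Let $\mathcal I$ be the set of ideals $I$ with $w-1\in I=I_T$. It is finite, because $I$ is determined by $I\cap Y$.

A vector fixed by $w$ is the same as a homomorphism $\psi:A\to V$ that kills $w-1$. Sort these homomorphisms by $(\ker\psi)_T\in\mathcal I$, or equivalently by $Y\cap\ker\psi$. For $N\ge|w|$, Lemma 8 and Corollary 4(i) give
$$\mathbb E_w[\mathrm{fix}]=\sum_{I\in\mathcal I}R_{I\cap Y},\qquad R_{I\cap Y}=t^{1-\operatorname{rk}I}\big(1+O(t^{-1})\big). \tag{3}$$

This proves (a). No ideal in $\mathcal I$ has rank zero. The ideals in Lemma 5 all lie in $\mathcal I$, since $1,u,\dots,u^d\in T$. This proves (b).

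### Part (c)

Let $d=1$ and $n=|w|$. The Schreier graph on $\langle w\rangle\backslash F$ consists of a cycle $C$ of length $n$, the image of $T$, with trees attached. In particular, a reduced path with both ends in $C$ stays in $C$.

Let $X=K[C]\le M$ be the image of $Y$. For $b\in B$, both $X_b$ and $Y_b$ have dimension $n_b$, the number of $b$-edges of $C$. We have $\sum_{b\in B}n_b=n$.

There are two rank-one terms in (3). The ideal $A$ contributes exactly $1$. For the ideal $(w-1)A$ we have $U=K(w-1)$ and all $U_b=0$. By (2), it contributes
$$\frac{(t)_n}{\prod_{b\in B}(t)_{n_b}}=1-\frac{\kappa}{t}+O(t^{-2}),\qquad \kappa=|\mathbb PX|-\sum_{b\in B}|\mathbb PX_b|,$$
where $\mathbb PX$ is the set of lines in $X$. Writing $\mathcal I_2$ for the set of rank-two ideals in $\mathcal I$, we get
$$\mathbb E_w[\mathrm{fix}]=2+\frac{|\mathcal I_2|-\kappa}{t}+O(t^{-2}). \tag{4}$$

Every $I\in\mathrm{Crit}_q^2(w)$ lies in $\mathcal I_2$. Otherwise, by Corollary 4(i), $I_T$ has rank one and its basis extends to a basis of $I$. Since $I\ne A$, Lemma 5 gives $I_T=(w-1)A$, which makes $w-1$ primitive in $I$.

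So $\mathrm{Crit}^2_q(w)$ is finite, and $\mathcal I_2=\mathrm{Crit}^2_q(w)\sqcup\mathcal P$, where $\mathcal P$ consists of the ideals of $\mathcal I_2$ in which $w-1$ is primitive. It remains to show that $|\mathcal P|=\kappa$.

The group $F$ permutes the lines of $M$. Let $\mathcal O$ be the set of orbits of non-monomial lines that meet $\mathbb PX$. We show that both numbers equal $|\mathcal O|$.

**$|\mathcal P|=|\mathcal O|$.** Given a non-monomial line $Kf\le X$, lift $f$ to $\tilde f\in Y$. By Proposition 7, $\{\tilde f,w-1\}$ is a basis of the preimage of $fA$ in $A$. So this preimage lies in $\mathcal P$.

Conversely, by Corollary 4(ii), each ideal in $\mathcal P$ has a basis $\{\tilde f,w-1\}$ with $\tilde f\in Y$. The image $f\in X$ has zero annihilator, so it is neither zero nor a monomial.

Two such lines $Kf$ and $Kf'$ give the same ideal exactly when $fA=f'A$. These modules are free on $f$ and $f'$, so this means that $f'$ is $f$ times a unit $\lambda z$. Equivalently, the two lines lie in the same orbit.

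**$\kappa=|\mathcal O|$.** Compute $\kappa$ one orbit at a time. The monomial lines contribute $n-\sum_b n_b=0$.

For a non-monomial line $\ell\le X$, the map $z\mapsto\ell z$ is injective by Proposition 7. So the lines of its orbit that lie in $X$ correspond bijectively to the elements of
$$Z=\{z\in F:\ell z\le X\}.$$
In particular, $Z$ is finite. The lines of the orbit that lie in $X_b$ correspond to the $b$-edges of the Cayley tree with both ends in $Z$.

If $z\in Z$, the reduced path reading $z$ from any vertex in the support of $\ell$ starts and ends in $C$, so it stays in $C$. Hence $Z$ contains $1$ and is closed under taking prefixes. It is therefore a finite tree. The orbit contributes the number of vertices of $Z$ minus its number of edges, which is $1$.

Thus $|\mathcal P|=\kappa$, and (4) proves (c). ∎

## 5. Proof of Theorem 2

Again assume that $u$ is cyclically reduced. The module $W$ has dimension $md$. Let $u$ act on it as $x$, and put
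$$L=W\otimes_{K[\langle u\rangle]}A .$$
The tuples in Theorem 2 correspond to the homomorphisms $L\to V$.

The module $L$ is the direct sum of the spaces $W_c=W\otimes z$, one for each coset $c=\langle u\rangle z$. Let $C$ now be the cycle in the Schreier graph on $\langle u\rangle\backslash F$, and put
$$Y=\bigoplus_{c\in C}W_c,\qquad C_b=\{c\in C:cb\in C\}\quad(b\in B^{\pm1}).$$
Then $Y_b=\bigoplus_{c\in C_b}W_c$, so $\chi(Y)=0$. Also $\dim Y=m|w|$.

The space $Y$ presents $L$. Indeed, the relations along all but the last edge of $C$ eliminate every summand except $W\otimes1$. The relations along the last edge then say that $u$ acts on this summand as $x$.

By Lemma 8, for $N\ge m|w|$ the expectation is $\sum_UR_U$, summed over the closed subspaces $U\le Y$. This is rational in $t$, and $R_U=t^{-\chi(U)}(1+O(t^{-1}))$. The next lemma therefore completes the proof.

**Lemma 9.** *Every subspace $U\le Y$ has $\chi(U)\ge0$. Equality holds exactly for the spaces $\bigoplus_z W'\otimes z$, where $W'$ is a submodule of $W$ and $z$ runs over the prefixes of $u$ other than $u$. These spaces are closed.*

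*Proof.* The listed spaces are the intersections of $Y$ with the submodules $W'\otimes_{K[\langle u\rangle]} A$, so they are closed. They have $\chi=0$ because $C$ has as many edges as vertices.

Now let $U\le Y$ be arbitrary, and choose any linear order on the vertices of $C$. Let $U(c)\le W_c$ consist of the $c$-components of those elements of $U$ that are supported on vertices $\le c$. Gaussian elimination gives $\dim U=\sum_c\dim U(c)$. The same formula for $U_b\le U\cap Y_b$ gives
$$\dim U_b\le\sum_{c\in C_b}\dim U(c). \tag{5}$$
Each vertex of $C$ lies in exactly two of the sets $C_b$, and $\dim U_b=\dim U_{b^{-1}}$. Summing (5) over $b\in B^{\pm1}$ gives $\chi(U)\ge0$.

Suppose $\chi(U)=0$. Then (5) is an equality for every letter and every order. Let $p_b:Y\to Y_b$ be the coordinate projection. For an order that puts $C_b$ last, the right side of (5) is $\dim p_b(U)$. Since $U_b\le p_b(U)$, we get $p_b(U)=U_b$. So $U$ is invariant under all the operators
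$$\tau_b:Y\to Y,\qquad y\mapsto p_b(y)\,b .$$

Fix $c\in C$, and let $u_c$ be the rotation of $u$ read around $C$ from $c$. Let $\tau$ be the composite of the operators $\tau_b$ along the letters of $u_c$. It maps $W_c$ bijectively to itself.

It also kills $W_{c'}$ for every $c'\ne c$. Otherwise the reduced path reading $u_c$ from $c'$ would stay in $C$. Having length $|C|$, it would close up, and $c'u_c=c'$ contradicts (F2).

Since $\mathrm{GL}(W_c)$ is finite, some positive power of $\tau$ is the coordinate projection onto $W_c$. Hence $U=\bigoplus_c(U\cap W_c)$. By invariance under the $\tau_b$, the edges of $C$ carry these summands onto one another. Going once around $C$ shows that the summand $W'\otimes1$ satisfies $W'x=W'$. So $U$ has the stated form. ∎

## References

[Cc] T. D. Cochran, *Noncommutative knot theory*, Algebr. Geom. Topol. 4 (2004), 347–398.

[Co] P. M. Cohn, *Free ideal rings*, J. Algebra 1 (1964), 47–69.

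[CR] A. Clay and D. Rolfsen, *Ordered Groups and Topology*, Graduate Studies in Mathematics 176, AMS, 2016.

[EJ] S. Eberhard and U. Jezernik, *Babai's conjecture for high-rank classical groups with random generators*, Invent. Math. 227 (2022), 149–210.

[EPS] D. Ernst-West, D. Puder and M. Seidel, *Word measures on $\mathrm{GL}_N(q)$ and free group algebras*, arXiv:2110.11099.

[EW] D. Ernst-West, thesis, 2019, as cited in [EPS].

[Hi] G. Higman, *The units of group-rings*, Proc. London Math. Soc. (2) 46 (1940), 231–248.

[Le] J. Lewin, *Free modules over free algebras and free group algebras: the Schreier technique*, Trans. Amer. Math. Soc. 145 (1969), 455–465.

[LS] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977.

[Ma] A. I. Malcev, *On the embedding of group algebras in division algebras*, Dokl. Akad. Nauk SSSR 60 (1948), 1499–1501.

[Ne] B. H. Neumann, *On ordered division rings*, Trans. Amer. Math. Soc. 66 (1949), 202–252.

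[SEP] M. Seidel, D. Ernst-West and D. Puder, *Primitivity testing in free group algebras via duality*, arXiv:2502.12885.

[Sh] Y. Shomroni, *Probabilistic Hanna Neumann conjectures*, with an appendix joint with N. Ta Shma, arXiv:2601.00053.
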